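\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{$E_{2}$ Genera as Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chadwick and Mandell that any
ring spectrum map from $MU$ to an even $E_{2}$ ring spectrum refines to
an $E_{2}$ ring map.  The given map determines a section over
$\Sigma^{2}\bC P^{\infty}$ of a fibration with base $BSU$.  This section
extends for parity reasons, and looping the extension twice gives the
refinement.  Their theorem for $MSO$ away from $2$ follows by a retract
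argument.
\end{abstract}

\maketitle

\section{Introduction}

A genus assigns ring elements to closed manifolds, compatibly with
cobordism, disjoint union, and product.  The genera of interest in
homotopy theory come from maps of ring spectra out of a Thom spectrum
such as $MSO$ or $MU$.  These Thom spectra are commutative up to all
higher homotopies, and one can ask how many of those homotopies a given
genus respects.  It need not respect them all: Johnson and Noel \cite{JN}
showed that, at small primes, $p$-typical orientations such as Quillen's
map $MU\to BP$ cannot be made $E_{\infty}$.  In the other direction,
Chadwick and Mandell \cite[1.1, 1.2]{CM} proved the following two
theorems.

\begin{thm}\label{thmMSO}
If $R$ is an even $E_{2}$ ring spectrum and $2$ is a unit in $\pi_{0}R$,
then any ring spectrum map $MSO\to R$ is homotopic to an $E_{2}$ ring map.
\end{thm}

\begin{thm}\label{thmMU}
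If $R$ is an even $E_{2}$ ring spectrum, then any ring spectrum map
$MU\to R$ is homotopic to an $E_{2}$ ring map.
\end{thm}

A spectrum is called \emph{even} when it has no homotopy in odd degrees.

In this paper we derive both theorems from the classical obstruction
theory for sections of a fibration.  The idea is as follows.  Let $X$ be
the space of pairs consisting of a point $V$ of $BU$ and a map
$S^{V}\to R$ in the homotopy class of the unit.  A section of $X\to BU$
gives a map $MU\to R$.  When $R$ is an $E_{n}$ ring spectrum, Whitney sum
and the multiplication of $R$ make $X$ an $n$-fold loop space, and an
$n$-fold loop section gives an $E_{n}$ ring map.  To construct such a
section, we only need a based section of the delooped map
\[
B^{n}X\longrightarrow B^{n}BU,
\]
and this is a problem about spaces with no multiplication in it.

The homotopy class of the resulting ring map is determined by its
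restriction to $MU(1)\simeq\Sigma^{-2}\Sigma^{\infty}\bC P^{\infty}$, the
Thom spectrum of the inclusion $i\colon BU(1)\to BU$.  We control this
restriction by prescribing the section along the map
\[
j\colon \Sigma^{n}BU(1)\longrightarrow B^{n}BU
\]
adjoint to $i$, which we regard as the inclusion of a subcomplex.  Call a
map $MU(1)\to R$ \emph{unital} if its restriction to the bottom cell is
homotopic to the unit $S\to R$.  In Section~\ref{secExt} we turn this
outline into a proof of the following statement.

\begin{thm}\label{thmExt}
Let $R$ be an $E_{n}$ ring spectrum, $1\leq n<\infty$, and suppose that
\[
H^{q+n+1}(B^{n}BU,\Sigma^{n}BU(1);\pi_{q}R)=0
\qquad\text{for all }q\geq 1.
\]
Then every unital map $MU(1)\to R$ is homotopic to the restriction of an
$E_{n}$ ring map $MU\to R$.
\end{thm}

For $n=2$, the Whitney product formula shows that the pair in question has
no cohomology in odd degrees, and Theorem~\ref{thmMU} follows.
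Theorem~\ref{thmMSO} is then a formal consequence, because $MSO$ is an
$E_{\infty}$ retract of $MU$ once $2$ is inverted.  The details are in
Section~\ref{secMU}.

The proof in \cite[\S\S3--5]{CM} takes place in $E_{n}$ ring spectra.  It
uses the multiplicative Postnikov tower of $R$, and it computes the maps
into each layer by combining an $E_{n}$ Thom isomorphism with Basterra
and Mandell's description of Quillen cohomology by iterated bar
constructions.  It then compares two towers of mapping spaces by a
simultaneous induction on $\pi_{0}$ and $\pi_{1}$ and passes to the
limit.  Hahn and Yuan \cite{HY} use the Postnikov method for a related
lifting theorem.  None of these steps occurs below.  Our only inputs on
coherent multiplications in the proof of Theorem~\ref{thmMU} are the
recognition principle for loop spaces and the fact that the Thom spectrum
functor is a symmetric monoidal left adjoint.

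Shorter arguments have been available for targets with more
commutativity.  Antol\'{\i}n-Camarena and Barthel \cite[\S3]{ACB} recover
the Thom isomorphism step of \cite{CM} from a universal property of Thom
spectra.  When $R$ is $E_{3}$, their description identifies $E_{2}$
orientations with null homotopies of a map $BSU\to B^{3}GL_{1}R$.  For an
$E_{2}$ ring spectrum this third delooping need not exist, but the
fibration that the map would classify still does, and that is all that
obstruction theory requires.  For even $E_{\infty}$ targets, Hahn, Raksit,
and Wilson \cite[3.2.10]{HRW} obtain an $E_{2}$ orientation from a section
of a different map to $BSU$, whose source is a Wilson space.  Quinn and
Zhu \cite[\S2.2]{QZ} obtain an $E_{4}$ orientation in the same way.  Those
two constructions do not prescribe the underlying ring map.

\subsection*{Conventions}
We work in the $\infty$-categories of spaces and of spectra \cite{HA}.  In
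particular, a map over a space includes a chosen homotopy, and fibers are
homotopy fibers.  The homotopy theory of $E_{n}$ ring spectra is the same
as the one presented by the model categories of \cite{CM}; see \cite{PS}.
A \emph{ring spectrum map} is a map of monoids in the stable homotopy
category.  We write $SL_{1}R$ for the component of the unit in
$\Omega^{\infty}R$.

\subsection*{Acknowledgments}
Three ingredients are retained from \cite{CM}: the restriction to $MU(1)$,
the effect of the Bott map on Chern classes (which we compute directly),
and the comparison of $MSO$ with $MSp$.  The space $X$ is a form of May's
classifying space for $R$-oriented stable bundles \cite[Ch.~III]{MayRing}.
Corollary~\ref{corAdj} goes back in substance to Lewis \cite[IX.7]{LMS}.
It is one direction of the universal property of \cite[3.5]{ACB}, which is
the closest precedent for our method; the formulation by a right adjoint
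also appears in \cite{RSS}.  What we add is the use of the relative
section problem for $B^{n}X\to B^{n}BU$ to prove the theorems under their
original hypotheses.

\section{Thom Spectra, Loop Spaces, and Sections}\label{secBack}

This section states the standard results needed for
Theorem~\ref{thmExt}.

Whitney sum makes $BU$ an $E_{\infty}$ space, and so spaces over $BU$ form
a symmetric monoidal $\infty$-category \cite[\S2.2.2]{HA}.  The product of
$Y\to BU$ and $Z\to BU$ is
\[
Y\times Z\longrightarrow BU\times BU\xrightarrow{\ \oplus\ }BU,
\]
and the unit is the basepoint $*\to BU$.  An $E_{n}$ algebra for this
product is an $E_{n}$ space with an $E_{n}$ map to $BU$.

\begin{thm}[{\cite[Ch.~IX]{LMS}, \cite[1.6]{ABG}}]\label{thmThom}
The Thom spectrum functor $T$, from spaces over $BU$ to spectra, is
symmetric monoidal and preserves colimits.
\end{thm}

(The statement in \cite{ABG} is for spaces over $\mathrm{Pic}(S)$; we
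compose with the $E_{\infty}$ map $J\colon BU\to\mathrm{Pic}(S)$.)  This
theorem is the source of the $E_{\infty}$ ring structure on $MU=T(BU)$.
We also have $T(*)=S$ and $T(BU(1))=MU(1)$.

\begin{cor}\label{corAdj}
The functor $T$ has a right adjoint $G$.  If $R$ is an $E_{n}$ ring
spectrum, then $GR$ is an $E_{n}$ space over $BU$, and the adjoint
$TY\to R$ of any $E_{n}$ map $Y\to GR$ over $BU$ is an $E_{n}$ ring map.
\end{cor}

\begin{proof}
The adjoint functor theorem provides $G$.  The right adjoint of a
symmetric monoidal functor is lax symmetric monoidal, and the adjunction
passes to algebras \cite[7.3.2.7, 7.3.2.13]{HA}.  Thus $GR$ is an $E_{n}$
algebra and the counit $\epsilon\colon TGR\to R$ is an $E_{n}$ ring map.
The adjoint of an $E_{n}$ map $a\colon Y\to GR$ is $\epsilon\circ Ta$, a
composite of $E_{n}$ ring maps.
\end{proof}

The other two results are the recognition principle and the basic
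extension theorem of obstruction theory.

\begin{thm}[{\cite{MayGILS}, \cite[\S5.2.6]{HA}}]\label{thmRec}
For $1\leq n<\infty$, the functor $\Omega^{n}$ is an equivalence from
$n$-connected based spaces to connected $E_{n}$ spaces.
\end{thm}

We denote the inverse equivalence by $B^{n}$.

\begin{thm}[{\cite[Ch.~VI]{Whitehead}}]\label{thmObs}
Let $(B,A)$ be a CW pair and $Y\to B$ a fibration with fiber $F$, where
$B$ and $F$ are simply connected.  If $H^{k+1}(B,A;\pi_{k}F)=0$ for all
$k\geq 2$, then every section over $A$ extends to a section over $B$.
\end{thm}

\section{Proof of Theorem~\ref{thmExt}}\label{secExt}

Fix an $E_{n}$ ring spectrum $R$, and define $X$ to be the component of
the unit in the $E_{n}$ space $GR$.  This component is closed under the
$E_{n}$ operations.  So the inclusion $X\to GR$ is an $E_{n}$ map, and the
projection $p\colon X\to BU$ is a map of connected $E_{n}$ spaces.

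\begin{lem}\label{lemX}
The fiber of $p$ is $SL_{1}R$.  Every unital map $u\colon MU(1)\to R$ is
adjoint to a based map $\tilde u\colon BU(1)\to X\subset GR$ over $BU$.
\end{lem}

\begin{proof}
The fiber of $GR\to BU$ at the basepoint is the space of maps $*\to GR$
over $BU$.  By adjunction, this is the space $\Omega^{\infty}R$ of maps
$S\to R$, and the unit of $GR$ corresponds to the unit of $R$.  Because
$BU$ is simply connected, the inclusion of this fiber in $GR$ is a
bijection on components.  The part of the fiber lying in $X$ is therefore
$SL_{1}R$.

The adjoint of $u$ is a map $\tilde u\colon BU(1)\to GR$ over $BU$.  A
homotopy from $u|_{S}$ to the unit of $R$ is adjoint to a path in the
fiber from $\tilde u(*)$ to the unit of $GR$, and this makes $\tilde u$ a
based map over $BU$.  It lands in $X$ because $BU(1)$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExt}]
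Let $u\colon MU(1)\to R$ be unital.  By Theorem~\ref{thmRec}, we may
identify $p$ with $\Omega^{n}B^{n}p$.  Under the $(\Sigma^{n},\Omega^{n})$
adjunction, the based lift $\tilde u$ of $i$ becomes a based lift $v$ of
$j$, giving the solid square
\[
\xymatrix{
\Sigma^{n}BU(1)\ar[r]^-{v}\ar[d]_{j}&B^{n}X\ar[d]^{B^{n}p}\\
B^{n}BU\ar@{=}[r]\ar@{-->}[ur]^{s}&B^{n}BU.
}
\]
Choose models in which $j$ is a CW inclusion, $B^{n}p$ is a fibration, and
the square commutes strictly.  Then $v$ is a section over the subcomplex
$\Sigma^{n}BU(1)$.

Let $F$ be the fiber of $B^{n}p$.  As the fiber of a map of $n$-connected
spaces, it is $(n-1)$-connected, and $\Omega^{n}F\simeq SL_{1}R$ by
Lemma~\ref{lemX}.  Hence $F$ is $n$-connected, and
$\pi_{q+n}F\cong\pi_{q}R$ for $q\geq1$.  The hypothesis of
Theorem~\ref{thmExt} is now exactly that of Theorem~\ref{thmObs}, so $v$
extends to a section $s$.  This section is based because $v$ is.

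Looping gives an $E_{n}$ map
\[
\Omega^{n}s\colon BU\longrightarrow X\subset GR
\]
over $BU$.  By Corollary~\ref{corAdj}, its adjoint $g\colon MU\to R$ is an
$E_{n}$ ring map.  Since $s\circ j=v$ as lifts of $j$, we have
$\Omega^{n}s\circ i\simeq\tilde u$ as lifts of $i$, that is, as maps over
$BU$.  Naturality of the $(T,G)$ adjunction then gives
$g|_{MU(1)}\simeq u$.
\end{proof}

\section{Proof of Theorems~\ref{thmMSO} and~\ref{thmMU}}\label{secMU}

We now take $n=2$.  One calculation is needed.

\begin{lem}\label{lemEven}
For every abelian group $A$, the groups
$H^{*}(B^{2}BU,\Sigma^{2}BU(1);A)$ vanish in odd degrees.
\end{lem}

\begin{proof}
As an infinite loop space, $BU$ is $\Omega^{\infty}\tau_{\geq2}KU$, and
multiplication by the Bott class identifies $B^{2}BU$ with
$\Omega^{\infty}\tau_{\geq4}KU=BSU$.  The map
$j\colon S^{2}\wedge\bC P^{\infty}\to BSU$ then classifies
\[
(H-1)(L-1)=HL-H-L+1,
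\]
where $H$ and $L$ are the canonical line bundles on $S^{2}$ and
$\bC P^{\infty}$.  The cohomology of $S^{2}\wedge\bC P^{\infty}$ injects
into $H^{*}(S^{2}\times\bC P^{\infty})=\bZ[t,x]/(t^{2})$, where
$t=c_{1}(H)$ and $x=c_{1}(L)$.  There the total Chern class of this
virtual bundle is
\[
\frac{1+t+x}{(1+t)(1+x)}=1-\frac{tx}{1+x}.
\]
Thus $j^{*}c_{m+1}=(-1)^{m}tx^{m}$ for $m\geq1$.  These classes form a
basis of $\tilde H^{*}(S^{2}\wedge\bC P^{\infty})$, so $j^{*}$ is
surjective in integral cohomology.

Recall that $H^{*}(BSU)=\bZ[c_{2},c_{3},\dotsc]$.  The homology of both
spaces is free, of finite type, and concentrated in even degrees.  Their
cohomology with coefficients in $A$ is therefore obtained by tensoring
with $A$, so it is again even and $j^{*}$ is again surjective.  The long
exact sequence of the pair gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMU}]
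Let $f\colon MU\to R$ be a ring spectrum map.  Its restriction to $MU(1)$
is unital.  The group
\[
H^{q+3}(B^{2}BU,\Sigma^{2}BU(1);\pi_{q}R)
\]
vanishes for odd $q$ because $R$ is even, and for even $q$ by
Lemma~\ref{lemEven}.  Theorem~\ref{thmExt} therefore gives an $E_{2}$ ring
map $g\colon MU\to R$ with $g|_{MU(1)}\simeq f|_{MU(1)}$.  A ring spectrum
map from $MU$ to a homotopy commutative ring spectrum is determined by its
complex orientation, that is, by its restriction to $MU(1)$
\cite[II.4.6]{Adams}.  An $E_{2}$ ring spectrum is homotopy commutative,
so $g\simeq f$.
\end{proof}

For the oriented case we use the $E_{\infty}$ ring maps
\[
MSp\xrightarrow{\ a\ }MU\xrightarrow{\ b\ }MSO
\]
induced by restriction of scalars, together with the following classical
fact.

\begin{lem}\label{lemSp}
The composite $ba$ becomes an equivalence after inverting $2$.
\end{lem}

\begin{proof}
Restriction of scalars $BSp\to BSO$ and extension of scalars $BSO\to BSp$
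compose in either order to multiplication by $4$ on homotopy groups.
Indeed, $\bH\cong\bR^{4}$ as a real vector space, and
$\bH\otimes_{\bR}\bH\cong\bH^{4}$ as an $\bH$-bimodule.  So $BSp\to BSO$
is an isomorphism on $\pi_{*}\otimes\bZ[1/2]$.  Both spaces are simply
connected, so it is also an isomorphism on $H_{*}(-;\bZ[1/2])$.  By the
Thom isomorphism in ordinary homology, the same holds for $ba$, and the
lemma follows because $MSp$ and $MSO$ are connective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMSO}]
Inverting $2$ is a symmetric monoidal localization of spectra, so it is
also a localization of $E_{2}$ ring spectra \cite[2.2.1.9]{HA}, and $R$ is
local by hypothesis.  By Lemma~\ref{lemSp}, restriction along $ba$ is then
a bijection on homotopy classes of maps to $R$, both for maps of spectra
and for $E_{2}$ ring maps.

Let $f\colon MSO\to R$ be a ring spectrum map.  By Theorem~\ref{thmMU},
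$fb$ is homotopic to an $E_{2}$ ring map $g\colon MU\to R$.  Choose an
$E_{2}$ ring map $h\colon MSO\to R$ with $hba\simeq ga$.  Then
$hba\simeq fba$ as maps of spectra, and so $h\simeq f$.
\end{proof}

\begin{rem}
The proof uses slightly less than evenness.  In Lemma~\ref{lemEven},
$j^{*}$ is an isomorphism in degrees $4$ and $6$, so the relative
cohomology vanishes in those degrees too.  Theorems~\ref{thmMSO}
and~\ref{thmMU} therefore hold with ``even'' replaced by the condition
that $\pi_{q}R=0$ for all odd $q\geq5$.
\end{rem}

\end{document}
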